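# Superfluid velocity of polaritons in a planar array of trapped two-level atoms: an exact law at non-zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a polaritonic crystal, i.e. an infinite array of tunnel-coupled cavities with $N$ two-level atoms in each, without any mean-field approximation. For the planar array we prove that the superfluid stiffness equals $2\alpha N\lambda^2(1+o(1))$ for large $N$, where $\alpha$ is the photon tunnelling rate and $\lambda$ solves the BCS-type gap equation. The size of the array is sent to infinity first. This fixes the dependence of the polariton flow velocity on the order parameter. Above the mean-field temperature the stiffness is exactly zero at large finite $N$. We also show that a superfluid phase with algebraic coherence exists for every $N\ge1$ and every temperature at high enough density. In a chain the transition becomes a crossover to a coherence length of order $N$.

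**Key words:** atomic polaritons, cavity arrays, superfluid velocity, Kosterlitz–Thouless transition, correlation inequalities.

**PACS** 71.36.+c, 42.50.Pq, 05.70.Fh

## 1. Introduction

Arrays of cavities filled with two-level atoms allow both the speed of light–matter excitations and their collective phases to be controlled [1,2]. Alodjants, Barinov and Arakelian [1] called such a structure a polaritonic crystal (PolC). They derived a BCS-type gap equation for the field amplitude $\lambda$ and found that the polariton group velocity depends on it. Their treatment takes one photon mode at a time and neglects fluctuations.

For a single mode, mean-field theory becomes exact as $N\to\infty$ [3,4]. In an extended array, long-wavelength phase fluctuations destroy the condensate in one and two dimensions. Keeling et al. [5] argued from a Gaussian expansion that a Kosterlitz–Thouless (KT) transition replaces it in the plane. Lattice versions have been studied by slave-boson, Monte Carlo and cluster methods [6–8]. These approaches do not prove that superfluidity survives in the infinite array at $T>0$.

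The KT phase has been proved for classical rotators [9–12], also with random vacancies [13]. For quantum lattice models there are power-law upper bounds on correlations [14,15], and a recent decay dichotomy for the spin-1/2 XY model [16]. We know of no published proof of superfluidity at $T>0$ for a planar polariton lattice, nor of the value of its stiffness.

Our aim is to establish both. The main observation is that photons interact only through the atoms. As a result, their coherent-state distribution contains a classical XY model as an exact factor, and classical correlation inequalities control the quantum current.

In section 2 we define the model and state the result. Section 3 contains the proofs, and section 4 discusses their scope.

## 2. Polaritons in the cavity array: the model and the result

We set $\hbar=k_B=1$, $\beta=1/T<\infty$, and take the lattice constant as the unit of length. The cavities occupy $\Lambda=\{-L,\dots,L\}^d$ with $d=1,2$. Including the chemical potential $\mu$, the Hamiltonian is

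$$H=\sum_uH_u+\alpha\sum_{e=\langle uv\rangle}D_e^\dagger D_e,\qquad H_u=\Delta n_u+\varepsilon\sum_{j=1}^Ns^+_{uj}s^-_{uj}-\frac{g}{\sqrt N}\left(\psi_u^\dagger S_u^-+\psi_uS_u^+\right).\tag{1}$$

Here $D_e=\psi_u-\psi_v$, $n_u=\psi_u^\dagger\psi_u$, $S_u^\pm=\sum_js^\pm_{uj}$ and $\alpha,g>0$. The detunings are $\Delta=\omega_{ph}(0)-\mu>0$ and $\varepsilon=\omega_{at}-\mu$. The one-photon matrix is $h=\Delta-\alpha\nabla^2$, and $Z=\mathrm{Tr}\,e^{-\beta H}$.

Unlike in [1], the atoms do not tunnel. Mobile non-interacting atoms could all gather in one cavity, with an energy of order $-N|\Lambda|^2$, and there would be no thermodynamic limit.

The mean-field free energy per atom is

$$\varphi(t)=\Delta t^2-T\ln z(t),\qquad z(t)=2e^{-\beta\varepsilon/2}\cosh\tfrac\beta2\sqrt{\varepsilon^2+4g^2t^2}.$$

It is strictly convex in $t^2$. Its minimizer $\lambda\ge0$ is non-zero precisely when

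$$\chi\equiv g^2\tanh(\beta\varepsilon/2)/\varepsilon>\Delta,$$

i.e. below the mean-field temperature. In that case $\lambda$ solves the gap equation of [1]. We also put $I=\int_0^\beta e^{-\varepsilon t}dt$.

Coherence is measured by $G(x,y)=\langle\psi_x^\dagger\psi_y\rangle$. To measure flow in the plane, we thread a flux $\Phi$ through a central plaquette $P$. Thus $\psi_u^\dagger\psi_v$ acquires the factor $e^{iA_{uv}}$ with $A=\Phi a$, where $2\pi a_{uv}$ is the signed angle subtended by the bond at the centre of $P$. One has $\|a\|^2\equiv\sum_ea_e^2=(\ln L)/2\pi+O(1)$. With $F(\Phi)$ the free energy, the stiffness is

$$\Upsilon_-=\liminf_{L\to\infty}\frac{F''(0)}{\|a\|^2},\qquad \Upsilon_+=\limsup_{L\to\infty}\frac{F''(0)}{\|a\|^2}.$$

**Theorem.** *Stiffness statements refer to $d=2$.*

*(i) If $\chi\ne\Delta$, then*

$$\lim_{N\to\infty}\Upsilon_\pm/N=2\alpha\lambda^2.\tag{2}$$

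*(ii) Let $\chi<\Delta$ with $N$ large enough, or let $g^2I<\Delta$ with any $N$. Then $\Upsilon_\pm=0$ and $G(x,y)\le CN^2e^{-m|x-y|}$ with $m>0$.*

*(iii) For any fixed $N\ge1$, $T$, $\alpha$, $g$ and $\omega_{at}$, one has $\Upsilon_-\to\infty$ as $\mu\uparrow\omega_{ph}(0)$.*

*(iv) Let $d=2$, and take either $\chi>\Delta$ with $N$ large, or the setting of (iii) with $\Delta$ small. Then*

$$c|x-y|^{-1}\le G(x,y)\le C|x-y|^{-\eta}$$

*for large $|x-y|$, where $c,C,\eta>0$ may depend on $N$. For $d=1$, $\chi>\Delta$ and large $N$,*

$$cNe^{-C|x-y|/N}\le G(x,y)\le CNe^{-c|x-y|/N}.$$

*The lower bounds refer to $\liminf_{L\to\infty}G$.*

Constants never depend on $L$, and they depend on $N$ only where stated. The condition $g^2I<\Delta$ holds for sufficiently negative $\mu$. Hence (ii) and (iii) give a phase transition for every $N$, including the Jaynes–Cummings–Hubbard case $N=1$.

At distance $r$ from $P$ the flux imposes the quasi-momentum $k=\Phi/2\pi r$. The persistent current $F'(\Phi)$ corresponds to a current density $\Upsilon k$. Let $N(\rho+\frac12)$ be the number of excitations per cavity, so that $\rho$ is the excitation density of [1]. Then Eq.(2) gives the equilibrium flow velocity of polaritons in linear response:

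$$v(k)=2\alpha k\,\frac{\lambda^2+o(1)}{\rho+1/2}.\tag{3}$$

### Worldline representation

Expanding $Z$ in $g$ and applying Wick's theorem to the photons gives a sum of positive terms. A configuration consists of:

- a trajectory of each atom on the time circle of length $\beta$, with weight $g/\sqrt N$ per jump and $e^{-\varepsilon t}$ for a time $t$ spent excited;
- a one-to-one pairing of emissions with absorptions;
- for each pair a *flight*, i.e. a lattice path from the emission to the absorption, which may wind around the time circle;
- an independent gas of closed photon loops.

Paths of duration $t$ from $u$ to $v$ have total weight $e^{-th}(u,v)$. The photon numbers $n_u$ are distributed as the numbers of visits to the points $(u,0)$. We call the interval between an absorption and the next emission of the same atom a *stay*. Flights and stays join into closed worldlines. The function $ZG(x,y)$ is the weight of configurations with one additional open worldline from $(x,0)$ to $(y,0)$.

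Cutting off the first and last flights of the open worldline gives

$$G(x,y)\le(e^{\beta h}-1)^{-1}_{xy}+g^2N\sum_{u,v}h^{-1}_{xu}\,\Gamma(u,v)\,h^{-1}_{vy}.\tag{4}$$

Here $\Gamma$ is the supremum over times of the time-ordered correlator of $S_u^+/N$ and $S_v^-/N$. Hölder's inequality for traces gives $\Gamma\le1$.

Suppose the off-diagonal amplitudes $\alpha$ are raised by amounts $\delta\alpha_e\in[0,\Delta/4d]$. The row sums of $h$ remain at least $\Delta/2$, so that

$$G\le\bar n\equiv\frac{2T}{\Delta}+\frac{4g^2N}{\Delta^2},\qquad \delta\ln Z\le2\beta\bar n\sum_e\delta\alpha_e.\tag{5}$$

Finally, let $|\zeta\rangle=e^{\sum_u\zeta_u\psi_u^\dagger}|0\rangle$ with $\zeta_u=r_ue^{i\theta_u}$, and put

$$Q_A(\zeta)=\mathrm{Tr}_{at}\langle\zeta|e^{-\beta H(A)}|\zeta\rangle.$$

We write $\mathbb E$ for the average with the Husimi density, which is proportional to $e^{-|\zeta|^2}Q_0(\zeta)$. It reproduces anti-normally ordered expectations. Its moduli can be sampled by first drawing the photon numbers and then taking $r_u^2$ to be a sum of $n_u+1$ independent standard exponential variables.

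## 3. Polariton superfluidity at non-zero temperature

### 3.1. The local field amplitude

For $\chi\ne\Delta$ there is $\delta_0>0$ such that $\varphi(t)\ge\varphi(\lambda)+2\delta_0(t-\lambda)^2$ for $t\ge0$.

We use the coherent-state bound $\mathrm{Tr}\,e^{-\beta X}\le\int\frac{d^2\zeta}\pi\mathrm{Tr}_{at}\,e^{-\beta X(\zeta)}$, where $X(\zeta)$ is the anti-normal symbol of $X$ [3]. Apply it to $H_u$ minus the operator with symbol $\delta_0(r_u-\lambda\sqrt N)^2$. By the Gibbs variational principle, any state of one cavity, with entropy $\mathcal S_u$, satisfies

$$\langle H_u\rangle-T\mathcal S_u\ge N\varphi(\lambda)+\delta_0\,\mathbb E(r_u-\lambda\sqrt N)^2-C\ln(2+N\lambda^2).$$

Now take any $B\subset\Lambda$. Replace the Gibbs state inside $B$ by the mean-field product state, and keep its marginal outside $B$. This cannot lower the free energy. Subadditivity of entropy and $\langle\psi_v\rangle=0$ give

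$$\delta_0\sum_{u\in B}\mathbb E(r_u-\lambda\sqrt N)^2+\alpha\sum_{e\cap B\neq\emptyset}\langle D_e^\dagger D_e\rangle\le C|B|\ln(2+N\lambda^2)+\alpha\sum_{\langle uv\rangle:\,u\in B,\,v\notin B}\left(N\lambda^2+\langle n_v\rangle\right).\tag{6}$$

For $\chi>\Delta$ and $d=2$, take rectangles $B$ with sides of order $N$. By Eq.(5), the left side of Eq.(6) is then $O(\ln N)$ per site. We have $\langle n_u\rangle=\mathbb Er_u^2-1$ and $2G(u,v)=\langle n_u+n_v-D_e^\dagger D_e\rangle$. Since $a_e^2$ is bounded by a constant times the inverse squared distance from $P$, the Cauchy–Schwarz inequality yields

$$\limsup_{L\to\infty}\|a\|^{-2}\sum_{e=\langle uv\rangle}a_e^2\left(\mathbb E|r_ur_v-N\lambda^2|+|G(u,v)-N\lambda^2|\right)=o(N).\tag{7}$$

For $\chi<\Delta$ one has $\lambda=0$. Let $M_R$ be the mean photon number in the ball of graph radius $R$ around $u$. Eq.(6) gives $M_R\le\vartheta M_{R+1}+C(R+1)^d$ with $\vartheta<1$. Iteration yields

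$$\langle n_u\rangle\le C.\tag{8}$$

The same proof allows site-dependent couplings $g_u$, provided the corresponding values of $\chi$ stay uniformly below $\Delta$.

### 3.2. Almost all cavities are bright

Divide $\Lambda$ into a grid of rectangular blocks with sides between $\ell$ and $2\ell$. We say that a field of indicators is *$p$-dense* if it stochastically dominates independent indicators that vanish with probability $p$.

**Lemma 1.** *(a) For $\chi>\Delta$ there are $c,c_1>0$ such that, for large $N$, the field $\sigma_u=\mathbf 1[r_u^2\ge c_1N]$ is $e^{-cN}$-dense.*

*(b) In the setting of (iii), for each $p>0$ there is $\ell$ with the following property. For every $r_*$, all small enough $\Delta$, and any choice of one site per block, the indicators $\mathbf 1[r_u\ge r_*]$ at the chosen sites are $p$-dense.*

*Proof.* **Active atoms.** Call an atom active if its trajectory has a jump. Let $Y(\mathcal F)$ be the weight of the trajectories and flights with active set $\mathcal F$, divided by $z(0)^{|\mathcal F|}$. Keeping only the pairings that do not mix two disjoint sets gives

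$$Y(\mathcal F\cup\mathcal F')\ge Y(\mathcal F)\,Y(\mathcal F').$$

Choose $t$ with $b\equiv\ln[z(t)/z(0)]>\beta\Delta t^2$. Let a block $B$ contain $M=N|B|$ atoms, and let $\mathcal D$ be a subset of them. The sum $\sum_{\mathcal F'\subset\mathcal D}Y(\mathcal F')$ is the ratio of the partition function with only $\mathcal D$ coupled to the uncoupled one. As a trial state, displace the free thermal photon field by $t\sqrt N$ on $B$, and put the atoms of $\mathcal D$ in equilibrium with that field. This gives

$$\sum_{\mathcal F'\subset\mathcal D}Y(\mathcal F')\ge\exp\left[b|\mathcal D|-\beta Mt^2(\Delta+2d\alpha/\ell)\right]\ge e^{c_0M}.$$

The last step holds with some $c_0>0$ if $\ell$ is large, $\kappa$ is small and $|\mathcal D|\ge(1-\kappa)M$.

Fix the active set $\mathcal O$ outside $B$. Let $\mathcal F,\mathcal F''$ range over sets of atoms in $B$, and take $\mathcal D$ to be the complement of $\mathcal F$. Then

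$$e^{c_0M}\sum_{|\mathcal F|<\kappa M}Y(\mathcal O\cup\mathcal F)\le\sum_{j<\kappa M}\binom Mj\sum_{\mathcal F''}Y(\mathcal O\cup\mathcal F'').$$

For small $\kappa$, the conditional probability of fewer than $\kappa M$ active atoms in $B$ is therefore at most $e^{-\kappa M}$, whatever $\mathcal O$ is. Hence the blocks with at least $\kappa M$ active atoms, which we call active, form an $e^{-\kappa N\ell^d}$-dense field. The constants are uniform in all large $\ell$ and, in case (b), in small $\Delta$.

**Returning flights.** Condition on the trajectories and the pairing. The flights are then independent. Attach an exponential variable to each visit of a flight to $(v,0)$. Let $X_v\le r_v^2$ be the sum of these variables over flights emitted in the block of $v$. The variables $X_v$ in different blocks are conditionally independent.

Prefixing a flight by a closed path whose duration is a multiple of $\beta$ preserves its endpoints. So a flight emitted at $u$ begins with a closed path of duration $3\beta$ through $(v,0)$ with probability at least

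$$q=\inf_{u,v\in B,\ \beta\le t\le2\beta}e^{-th}(u,v)\,e^{-(3\beta-t)h}(v,u).$$

This is bounded below in terms of $\ell,\alpha,\beta$ and an upper bound on $\Delta$.

For (a), an active block emits at least $\kappa N$ flights. Thus $\mathbb Ee^{-X_v}\le(1-q/2)^{\kappa N}$. With $c_1=q\kappa/4$, the probability that $X_v<c_1N$ is at most $e^{-c_1N}$. Blocks that are bright at every site therefore form an $e^{-c'N}$-dense field. Independent blocks with failure probability $p'$ dominate independent sites with failure probability $p'^{1/(2\ell)^d}$. This proves (a).

For (b), fix $\ell$ with $e^{-\kappa\ell^2}<p/2$. Take one flight emitted in an active block, and split it at its returns to its starting point on the space–time cylinder. The resulting closed excursions are independent and identically distributed. Their number is geometric, with mean $\sum_{j\ge1}e^{-j\beta h}(u,u)$.

By the method of images, $e^{-j\beta h}(u,u)\ge ce^{-j\beta\Delta}/j$. So the mean diverges as $\Delta\to0$, uniformly in $L$ and $u$. Each successive triple of excursions visits $(v,0)$ with probability at least $q$. Therefore $X_v\to\infty$ in probability, uniformly in the conditioning. For small $\Delta$ the probability that $X_v<r_*^2$ is below $p/2$. ∎

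### 3.3. The classical phase model

For couplings $J_e\ge0$, define

$$Z_J(A)=\int d\theta\,e^{\sum_eJ_e\cos(\nabla_e\theta-A_e)},\qquad R_J(A)=\frac{Z_J(A)}{Z_J(0)}\le1,\qquad V_J(b)=-\partial_t^2R_J(tb)\big|_{t=0}\ge0.$$

For integer vectors $m,m'$, the inequalities of Ginibre [17] and of Messager, Miracle-Solé and Pfister [18] read

$$\langle\cos m\theta\cos m'\theta\rangle_{J,0}\ge\langle\cos m\theta\rangle_{J,0}\langle\cos m'\theta\rangle_{J,0}\ge0,\qquad|\langle e^{im\theta}\rangle_{J,A}|\le\langle\cos m\theta\rangle_{J,0}.\tag{9}$$

The first makes $C_J(x,y)=\langle\cos(\theta_x-\theta_y)\rangle_{J,0}$ increasing in $J$. The second, with Parseval's identity, gives $R_{J+J'}\le R_JR_{J'}$. So $V$ is increasing and superadditive:

$$V_{J+J'}\ge V_J+V_{J'}.\tag{10}$$

We also need the XY analogue of an inequality for lattice Gaussians [19]:

$$Z_J(\xi+A)\,Z_J(\xi-A)\ge Z_J(\xi)^2R_J(A)^2.\tag{11}$$

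To prove it, pass to half-sums and half-differences of the angles in two copies. This gives $Z_J(p+q)Z_J(p-q)=\mathcal K(p,q)$, where

$$\mathcal K(p,q)=\iint d\phi\,d\phi'\,e^{2\sum_eJ_e\cos(\nabla_e\phi-p_e)\cos(\nabla_e\phi'-q_e)}.$$

Expanding the exponential shows that $\mathcal K$ is a positive semidefinite kernel. Eq.(11) is the Cauchy–Schwarz inequality for it at $p,q=(\xi\pm A)/2$.

**Lemma 2.** *For each $\delta>0$ there are $K_1,p_1>0$ with the following property. If $K\ge K_1$, the field $\sigma$ is $p_1$-dense and $J_{uv}=K\sigma_u\sigma_v$, then for large $L$*

$$\mathbb EV_J(a)\ge(1-\delta)K\frac{\ln L}{2\pi}.$$

*Proof.* The input is the Fröhlich–Spencer theorem [9] (see [10], and [11] for zero boundary values). Consider the integer-valued field with weight $\exp[-\sum(\nabla\mathsf h)^2/2\kappa]$ on a square. For large $\kappa$, its variance at the centre is at least $1-\delta$ times that of the real Gaussian field. By duality, the Villain model, whose bond weight has Fourier coefficients $e^{-j^2/2\kappa}$, satisfies

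$$V^{Vil}(a)\ge(1-\delta)\kappa\,\frac{\ln L}{2\pi}-O(1).$$

Fix such a $\kappa$. We approximate a Villain bond by subdivided XY bonds, a standard device (see e.g. [20]). A chain of $n$ bonds with coupling $K_*=n\kappa(1+\delta)$ has normalized Fourier coefficients $u_j=[I_j(K_*)/I_0(K_*)]^n$. As $n\to\infty$, they tend to $e^{-j^2/2\kappa(1+\delta)}$. The Bessel bound $I_j(K)/I_{j-1}(K)\ge e^{-j/K}$ for $j\geq1$ [21] gives

$$u_j\ge e^{-|j|(|j|+1)/2\kappa(1+\delta)}.$$

By dominated convergence, as $n\to\infty$ and $s\to0$, the sequence

$$y_j=\frac{e^{-j^2/2\kappa}}{(1-s)u_j+s\delta_{j0}}$$

converges in $\ell^1$ to the coefficients of a strictly positive periodic Gaussian. We may therefore fix $n$ and $s>0$ such that the $y_j$ are the Fourier coefficients of an even probability density.

A Villain bond is thus exactly a mixture. With weight $s$ it is absent. With weight $1-s$ it is an XY chain with a symmetric random phase $\xi$.

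Let $\tau$ denote the set of chains present. By Eq.(11) and the arithmetic–geometric mean inequality,

$$\mathbb E_\xi Z_\tau(\xi+A)\ge R_\tau(A)\,\mathbb E_\xi Z_\tau(\xi).$$

Summing over $\tau$ gives $R^{Vil}(A)\ge\mathbb E_*R_\tau(A)$, where $\mathbb E_*$ is the law of $\tau$ in the Villain model at $A=0$. Hence $V^{Vil}(a)\le\mathbb E_*V_\tau(a)$.

Under this law, each chain is absent with conditional probability at least $s/(s+M)$, where $M$ is the maximum of the normalized chain weight. So $\tau$ is dominated by an independent field with a fixed positive failure probability. A finite-range dependent field with marginals close enough to one dominates any such field [22]. For small $p_1$, the chains on which $\sigma\equiv1$ therefore dominate $\tau$.

Now split the square lattice into $n$ bond-disjoint grids of spacing $n$. The $i$-th grid consists of the rows and columns congruent to $i$ modulo $n$. Each grid is a square lattice of chains, with the flux in the one cell that contains $P$. Eq.(10) gives

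$$\mathbb EV_{K_*\sigma\sigma}(a)\ge n(1-\delta)\kappa\,\frac{\ln L}{2\pi}-O(1)=\frac{1-\delta}{1+\delta}K_*\frac{\ln L}{2\pi}-O(1).$$

Using Eq.(10) again with $\lfloor K/K_*\rfloor$ copies, and renaming $\delta$, proves the lemma. ∎

### 3.4. The XY model inside the photon distribution

In the Dyson expansion of $Q_A$, each photon operator is contracted with another one or with $\zeta$ or $\bar\zeta$. Hence

$$Q_A(\zeta)=\exp\left(\zeta^\dagger e^{-\beta h(A)}\zeta\right)W_A(\bar\zeta,\zeta).$$

The Taylor coefficients of $W_A$ are sums of positive path weights times phases. They are bounded in modulus by those of $W_0$.

Choose a set of links $e=(u,v)$, each with a fixed lattice route of bounded length $k$, and let $A_e$ be the phase along the route. Paths that follow this route contribute at least

$$w=e^{-\beta(\Delta+2d\alpha)}\min_k\frac{(\alpha\beta)^k}{k!}$$

to $e^{-\beta h}(u,v)$. We can extract any part of this contribution from the exponent and expand the rest. For any $0\le J_e\le2wr_ur_v$, possibly depending on $r$, this gives

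$$Q_A(\zeta)=e^{\sum_eJ_e\cos(\nabla_e\theta-A_e)}\sum_mc_m^A(r)e^{im\theta},\qquad|c_m^A|\le c_m^0.\tag{12}$$

The series converges absolutely, since $\sum_mc_m^0\le Q_0(r)$.

Apply Eq.(9) term by term at fixed $r$. For $x\ne y$ we have $G(x,y)=\mathbb E[r_xr_y\cos(\theta_x-\theta_y)]$, so the first inequality gives

$$G(x,y)\ge\mathbb E[r_xr_yC_J(x,y)].\tag{13}$$

The second gives $Z(A)/Z\le\mathbb ER_J(A)$, and hence

$$F''(0)\ge T\,\mathbb EV_J(a).\tag{14}$$

For any link field $b$, it also gives

$$\mathbb E\left[e^{\sum_eJ_e[\cos(\nabla_e\theta-tb_e)-\cos\nabla_e\theta]}\,\middle|\,r\right]\le R_J(tb).$$

Both sides equal one at $t=0$. Comparing second derivatives there, and using $\cos\le1$, we obtain the key bound on current fluctuations:

$$\mathbb E\Big[\Big(\sum_eb_eJ_e\sin\nabla_e\theta\Big)^2\,\Big|\,r\Big]\le\sum_eb_e^2J_e-V_J(b).\tag{15}$$

### 3.5. The velocity law

Let $\chi>\Delta$, and use nearest-neighbour links. With $\mathcal J=\partial_\Phi H|_{\Phi=0}$, second-order perturbation theory gives

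$$F''(0)=2\alpha\sum_{\langle uv\rangle}a_{uv}^2G(u,v)-\beta(\mathcal J,\mathcal J).\tag{16}$$

The Duhamel product obeys $0\le(\mathcal J,\mathcal J)\le\langle\mathcal J^2\rangle$. By Eq.(7), the first term in Eq.(16) is $[2\alpha N\lambda^2+o(N)]\|a\|^2$. It remains to show that the second term, the normal-fluid response, is $o(N)\|a\|^2$.

The anti-normal symbol of $\mathcal J$ is $\pm2\alpha\sum_ea_er_ur_v\sin\nabla_e\theta$. The operator Cauchy–Schwarz inequality bounds $\langle\mathcal J^2\rangle$ by the Husimi average of the squared symbol. With $\sigma$ from Lemma 1(a), write

$$r_ur_v=N\lambda^2\sigma_u\sigma_v+\Xi_e.$$

For the first part, use Eq.(15) with $b=a$ and $J_e=K\sigma_u\sigma_v$, where $K=2wc_1N$. Fix $\delta>0$. For large $N$ and then large $L$, Lemmas 1 and 2 give

$$\mathbb E\Big(N\lambda^2\sum_ea_e\sigma_u\sigma_v\sin\nabla_e\theta\Big)^2\le\frac{N^2\lambda^4}{K^2}\left(K\|a\|^2-\mathbb EV_J(a)\right)\le C\delta N\|a\|^2,$$

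where $C$ does not depend on $\delta$.

For the second part, use Eq.(15) with $J_e=2wr_ur_v$ and $b_e=a_e\Xi_e/J_e$. This gives

$$\mathbb E\Big(\sum_ea_e\Xi_e\sin\nabla_e\theta\Big)^2\le\frac1{2w}\sum_ea_e^2\,\mathbb E\frac{\Xi_e^2}{r_ur_v}.$$

If $\sigma_u\sigma_v=1$, then $r_ur_v\ge c_1N$. Otherwise $\Xi_e=r_ur_v$. In both cases

$$\frac{\Xi_e^2}{r_ur_v}\le C|r_ur_v-N\lambda^2|+N\lambda^2(1-\sigma_u\sigma_v).$$

By Eq.(7) and Lemma 1(a), the second part is $o(N)\|a\|^2$.

We let $L\to\infty$, then $N\to\infty$, then $\delta\to0$. This proves Eq.(2) for $\chi>\Delta$. The case $\chi<\Delta$ follows from (ii).

### 3.6. High density and spatial coherence

For (iii), fix any $K\ge K_1$, and take $\ell$ from Lemma 1(b) with $p\le p_1$. Link the lower left corners of adjacent blocks by straight routes. These links form a square lattice, with the flux in one central cell.

Choose $r_*$ so that $2wr_*^2\ge K$ for all $\Delta\le1$. For small $\Delta$, Eq.(14) and Lemma 2 with $\delta=1/2$ give $\Upsilon_-\ge TK/2$. Since $K$ is arbitrary, (iii) follows.

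For the lower bound in (iv), we use Theorem 1.1 of [13] and the remark following it. For large $K$ and a small density of independent vacancies, the averaged infinite-volume correlation $C_{K\sigma\sigma}(x,y)$ on $\mathbb Z^2$ is at least $c/|x-y|$. We insert this in Eq.(13). For large $N$ we use Lemma 1(a). For small $\Delta$ we use Lemma 1(b), with $x$ and $y$ among the chosen sites and shortest routes between chosen sites of adjacent blocks.

In the chain, Eq.(13) with $K=2wc_1N$ directly gives

$$G(x,y)\ge c_1N(1-e^{-cN})^{|x-y|+1}e^{-|x-y|/K}.$$

The upper bounds follow the method of [14,15]. Conjugate the trace defining $\Gamma$ with $\exp\sum_xf_x\mathcal N_x$, where $\mathcal N_x$ is the number of excitations in cavity $x$. The Hermitian part of the new Hamiltonian has hopping amplitudes $\alpha\cosh\nabla_ef$. The trace norms of the exponential are bounded by those of its Hermitian part. Hölder's inequality and Eq.(5) then give, for small gradients,

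$$\Gamma(u,v)\le\exp\Big[-|f_u-f_v|+2\beta\alpha\bar n\sum_e(\cosh\nabla_ef-1)\Big].$$

Put $r=|u-v|$, and choose

$$f_x=\frac cN(r-|x-u|)_+\quad(d=1),\qquad f_x=\frac cN\ln_+\frac{1+r}{1+|x-u|}\quad(d=2).$$

For small $c$ this gives $\Gamma\le e^{-c'r/N}$ and $\Gamma\le C(1+r)^{-c'/N}$, respectively. The kernels in Eq.(4) decay exponentially, so (iv) follows.

### 3.7. The normal state

Put $p_0=1/(1+e^{-\beta\varepsilon})$, so that $\chi=g^2Ip_0$. If $g^2I<\Delta$, take $p=1$. Otherwise take $p\in(p_0,1)$ with $g^2Ip<\Delta$. Choose $m>0$ such that

$$\Delta_m\equiv\Delta-2d\alpha(e^m-1)>g^2Ip.$$

Let $\nu_u$ count the atoms in cavity $u$ that are not excited during the whole period. Call $u$ *crowded* if $\nu_u>pN$. Let $X$ be the greatest distance from $x$ reached by the open worldline. We claim that

$$Z^{-1}\sum_{\text{configurations for }G(x,y)}(\text{weight})\,e^{mX}\le CN^2.\tag{17}$$

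Worldlines without stays contribute at most $\sum_{j\ge1}e^{-j\beta\Delta_m}$. We decompose every other worldline as follows.

1. Let $u_0$ be the site of the first stay. Among the flights other than the first and last, choose one that gets farthest from $u_0$. Call the stay after it terminal.
2. From the end of the first stay, follow the worldline until it enters the terminal stay or is absorbed in a crowded cavity. This is the first piece.
3. If the terminal stay has not been reached, restart from the end of the last stay in that cavity which precedes the terminal one, and repeat.

This produces $k$ pieces, with $k=0$ if there is only one stay. They meet in $k-1$ distinct crowded cavities. The distance $X$ is at most the number of hops in the pieces and in the first and last flights.

Remove the pieces and these two flights, putting the atoms in the ground state during the removed stays. The numbers $\nu_u$ do not change. We now sum over the removed parts with a factor $e^m$ per hop. Each flight contributes at most $1/\Delta_m$. Each stay inside a piece occurs in an uncrowded cavity and contributes at most $(pN)(g^2/N)I$. A piece starting at a given site therefore contributes at most $\beta/(\Delta_m-g^2Ip)$.

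The remaining configuration has $2k+2$ unpaired jumps. Its total weight is a time-ordered correlator of the operators $gS^\pm/\sqrt N$, restricted by the condition that a given set $\mathcal U$ of $(k-1)_+$ cavities is crowded. For $p=1$ only $k\le1$ occurs, and Eq.(17) follows from Hölder's inequality.

For $p<1$, bound the restriction by $\prod_{u\in\mathcal U}e^{s(\nu_u-pN)}$. An inactive atom then gains the factor $\Theta=p_0e^s+1-p_0\ge1$. An active atom has at least two jumps, so its factor $e^s$ is covered by replacing $g$ with $ge^{s/2}$ on $\mathcal U$. Choose $s>0$ so small that $\Theta e^{-sp}<1$ and $e^s\chi<\Delta$. Hölder's inequality bounds the normalized remaining weight by

$$(e^sg^2N)^{k+1}\,(\Theta e^{-sp})^{N|\mathcal U|}\,Z'/Z,$$

where $Z'$ has the modified couplings.

By Eq.(8), $\partial\ln Z/\partial g_u\le2\beta\sqrt{N\langle n_u\rangle}\le C\sqrt N$ along the interpolation between the two sets of couplings. Hence $Z'/Z\le e^{C\sqrt N|\mathcal U|}$. For large $N$ the sum over $k$ is at most

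$$\sum_{k\ge0}(CN)^{k+1}e^{-cN(k-1)_+}\le C'N^2.$$

This proves Eq.(17) and the exponential decay of $G$.

Finally, gauge the flux onto the bonds $e_1,e_2,\dots$ that cross a horizontal half-line from $P$. Then $F''(0)=T\langle\mathcal W^2\rangle$, where $\mathcal W$ is the total winding of the closed worldlines around $P$.

We have $|\mathcal W|\le\sum_jX_j$, where $X_j$ counts the hops across $e_j$ made by worldlines with non-zero winding. Cutting at such a hop gives an open worldline with $X\ge j$. So Eq.(17) gives $\langle X_j\rangle\le CN^2e^{-mj}$.

Raising the hopping amplitude on $e_j$ in Eq.(5) bounds an exponential moment of the number of hops across it. Thus $\langle X_j^3\rangle$ is bounded uniformly in $j$ and $L$ at fixed $N$. Since $\langle X_j^2\rangle^2\le\langle X_j\rangle\langle X_j^3\rangle$, the series $\sum_j\langle X_j^2\rangle^{1/2}$ converges uniformly in $L$. Hence $F''(0)$ is bounded and $\Upsilon_\pm=0$. This proves (ii) and completes the proof of the theorem.

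## 4. Conclusion

The planar PolC has a genuine normal–superfluid transition at a finite number of atoms per cavity. For large $N$ it is located by the gap equation of [1], although the array has no condensate. The stiffness is $2\alpha N\lambda^2$ to leading order below the mean-field temperature and exactly zero above it. A superfluid phase also exists for every $N$ and every tunnelling rate at high density. In the chain treated in [1], coherence decays exponentially on both sides of the mean-field temperature, but below it the decay length is of order $N$.

Eq.(3) gives an asymptotically exact relation between polariton velocity and order parameter. It concerns the equilibrium flow, which is proportional to $\lambda^2$ and stops in the normal state. The mean-field group velocity of [1], proportional to $\lambda^2-\rho$ for atom-like polaritons, is a different quantity, and we have not treated real-time pulse propagation. Our thresholds on $N$ and $\Delta$ are not optimized, and the point $\chi=\Delta$ and cavity losses lie outside the analysis.
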